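# On Intersections with $k$ Exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-tolerance complex of a simplicial complex consists of the sets that become faces once at most $k$ vertices are removed. We prove that the $k$-tolerance complex of every $d$-Leray complex has Leray number less than $3(d+2)^3\binom{d+k}{d}$, and that the binomial coefficient cannot be improved. This confirms a conjecture of Kim and Lew up to a factor polynomial in $d$. We also determine the maximum of every Betti number of the set of points that miss at most $k$ out of $n$ convex sets in $\mathbb R^d$, or out of $n$ pseudo-hemispheres in $\mathbb S^d$. As applications, we obtain a colorful Helly theorem with $k$ exceptions and polynomially many colors, and we prove a conjecture of Edelsbrunner, Garber and Saghafian on chambers in oriented matroids.

## 1 Introduction

Helly's theorem certifies that convex sets in $\mathbb R^d$ have a common point by inspecting $d+1$ of them at a time. This paper asks what happens when the point may miss $k$ of the sets. We start from a result that Edelsbrunner, Garber and Saghafian [6, Section 4.3] derive from their covering theorem for simplices with $k$ points inside their circumspheres. It says that if a generic linear system in $\mathbb R^d$ can be made feasible by dropping $k$ inequalities, but not fewer, then there are at most $\binom{d+k}{d}$ ways to do so. We show that this binomial coefficient also governs the topology of the problem.

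We first fix the terminology. A *complex* $K$ on a finite set $V$ is a family of subsets, called faces, that contains $\emptyset$ and is closed under taking subsets. A *missing face* is a minimal non-face. The complex is *$d$-Leray* if $\tilde H_i(K[W])=0$ for all $i\ge d$ and all induced subcomplexes $K[W]$, with coefficients in a fixed field $\mathbb F$. The least such $d\ge0$ is its *Leray number*. Nerves of convex sets and of good covers in $\mathbb R^d$ are $d$-Leray, and this property alone implies Helly's theorem and its colorful version [10].

**Main Definition.** The *$k$-tolerance complex* of $K$ is
$$T_k(K)=\{\sigma\subseteq V \mid \sigma\setminus\tau\in K \text{ for some } \tau\subseteq V \text{ with } |\tau|\le k\}.$$
We write $\lambda(d,k)$ for the supremum of the Leray numbers of $T_k(K)$ over all $d$-Leray complexes $K$.

Montejano and Oliveros [15] proved a Helly theorem with $k$ exceptions. Its Helly number is $\eta(d+1,k+1)$, the largest number of vertices of a $(d+1)$-uniform hypergraph that is critical with cover number $k+1$; see [8, 20] for estimates. Kim and Lew [12] introduced tolerance complexes and conjectured the topological strengthening $\lambda(d,k)\le\eta(d+1,k+1)-1$. They bounded the Leray number of $T_k(K)$ under the stronger assumption that $K$ is $d$-collapsible, by a function that grows exponentially in $k$ for every $d\ge2$. As far as we know, even the finiteness of $\lambda(d,k)$ was open.

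**Main Theorem.** *For all $d\ge1$ and $k\ge0$,*
$$\binom{d+k}{d}+d+k-1\ \le\ \lambda(d,k)\ <\ \min\left\{3(d+2)^3\binom{d+k}{d},\ (d+1)\binom{d+k+1}{k}\right\}.$$
*Moreover, $\lambda(d,k)=\Theta(k^d)$ for fixed $d$, and $\lambda(d,k)=\Theta(d^{k+1})$ for fixed $k$.*

The lower bound also holds for $\eta(d+1,k+1)-1$, so the conjecture is true up to the factor $3(d+2)^3$. We do not prove it with the exact constant.

Our second result concerns the points themselves. Following [6], the *heft* of a point is the number of given sets that miss it, and we write $L_k$ for the set of points of heft at most $k$. We find the exact maximum of each Betti number of $L_k$, for convex sets in $\mathbb R^d$ and for simple arrangements of pseudo-hemispheres in $\mathbb S^d$. In $\mathbb R^d$ the maximum does not depend on the number of sets. This extends the bounds on local minima in [5, 6] to homology of all degrees.

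Section 2 proves the Main Theorem (Theorems 2.3, 2.4 and 2.5). Section 3 bounds the Betti numbers (Theorems 3.2 and 3.3). Section 4 derives the colorful Helly theorem (Corollary 4.1) and the conjecture on oriented matroids (Theorem 4.2). Section 5 lists what remains open.

## 2 Tolerance Complexes

This section reduces the Main Theorem to a finite game and then gives two strategies for it. We write $\operatorname{lk}(X,G)$ for the link of $G$ in $X$. If $G\notin X$, the link is void and all its homology groups are zero. We use two standard facts: links of $d$-Leray complexes are $d$-Leray, and their missing faces have at most $d+1$ vertices.

### 2.1 A Lemma on Links

The following lemma removes a $d$-Leray subcomplex at the cost of $d+1$ dimensions. It is in the spirit of the spectral sequence argument of Kalai and Meshulam [11].

**Lemma 2.1.** *Let $Y\subseteq X$ be complexes on $V$, with $Y$ $d$-Leray, and let $c\ge-1$. If $\tilde H_i(\operatorname{lk}(X,G))=0$ for all $G\in X\setminus Y$ and all $i\ge c$, then $\tilde H_i(X)=0$ for all $i\ge c+d+1$.*

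*Proof.* Let $I\subseteq\mathbb F[y_v\mid v\in V]$ be the Stanley–Reisner ideal of $Y$, and let $F_\bullet$ be its minimal multigraded free resolution. By Hochster's formula [14], the generators of $F_j$ have squarefree degrees $G\subseteq V$, and degree $G$ occurs $\dim\tilde H_{|G|-j-2}(Y[G])$ times. Every degree that occurs therefore satisfies
$$G\notin Y\qquad\text{and}\qquad |G|\le j+d+1. \tag{1}$$
For $\sigma\subseteq V$, the part $(F_\bullet)_\sigma$ in degree $\sigma$ is a resolution of $I_\sigma$. This space is $\mathbb F$ if $\sigma\notin Y$ and zero otherwise.

Consider the double complex
$$E^i_j=\bigoplus_{\sigma\in X,\ |\sigma|=i+1}(F_j)_\sigma .$$
One differential is that of $F_\bullet$. The other sends the summand of $\sigma$ to those of the faces $\sigma\cup\{v\}\in X$, by multiplication with $y_v$ and the signs of the simplicial coboundary.

For fixed $i$ we get a resolution of the relative cochain group $C^i(X,Y)$. Hence the total complex, graded by $i-j$, has cohomology $H^*(X,Y)$. For fixed $j$ we get a direct sum with one summand for each generator of $F_j$. A generator of degree $G$ contributes the augmented cochain complex of $\operatorname{lk}(X,G)$, shifted up by $|G|$.

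If $H^p(X,Y)\ne0$, it follows that $\tilde H^{p+j-|G|}(\operatorname{lk}(X,G))\neq0$ for some $j$ and $G$ that satisfy (1). Then $p+j-|G|<c$, so $p<c+d+1$. Since also $\tilde H_i(Y)=0$ for $i\ge d$, the exact sequence of the pair gives the claim. ∎

### 2.2 The Deletion Game

Let $K$ be a complex on $V$ with $V\notin T_k(K)$. In each round of the *deletion game*, we propose a set $\tau\subseteq V$ with $|\tau|\le k$, and an opponent replies with a missing face of $K$ that is disjoint from $\tau$. A reply exists because $V\setminus\tau\notin K$. The game ends as soon as the union of the replies is not a face of $T_k(K)$.

**Lemma 2.2.** *Let $K$ be $d$-Leray. If we have a strategy that ends the game within $r$ rounds, then $\tilde H_i(T_k(K))=0$ for all $i\ge r(d+1)-1$.*

*Proof.* Write $T=T_k(K)$ and $c_j=(r-j)(d+1)-1$. We prove the following claim by downward induction on $j$: if the strategy reaches a position after $j$ rounds, and $G$ is any set that contains all replies so far, then $\tilde H_i(\operatorname{lk}(T,G))=0$ for $i\ge c_j$. The lemma is the case $j=0$, $G=\emptyset$.

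If the game has ended, then $G\notin T$ and the link is void. Otherwise $j<r$. Let $\tau$ be our next proposal, and set
$$K_\tau=\{\sigma\subseteq V\mid\sigma\setminus\tau\in K\}\subseteq T.$$
Each induced subcomplex of $K_\tau$ is a cone or an induced subcomplex of $K$, so $K_\tau$ is $d$-Leray.

Every set $G'\supseteq G$ with $G'\notin K_\tau$ contains a missing face of $K$ that is disjoint from $\tau$. This is a legal reply, so by induction $\tilde H_i(\operatorname{lk}(T,G'))=0$ for $i\ge c_{j+1}$.

If $G\notin K_\tau$, we take $G'=G$ and are done. If $G\in K_\tau$, we apply Lemma 2.1 to $X=\operatorname{lk}(T,G)$ and $Y=\operatorname{lk}(K_\tau,G)$ with $c=c_{j+1}$. This gives vanishing from degree $c_{j+1}+d+1=c_j$ on. ∎

We have $T_k(K)[W]=T_k(K[W])$, and this complex is a simplex if $W\in T_k(K)$. A bound of $r$ rounds for all $d$-Leray complexes thus implies $\lambda(d,k)<r(d+1)$.

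To count rounds we use the *skew Bollobás theorem* of Frankl [7] and Kalai [9]. It states that if sets with $|A_i|\le a$ and $|B_i|\le b$ satisfy $A_i\cap B_i=\emptyset$ for $1\le i\le m$, and $A_i\cap B_j\ne\emptyset$ for $i<j$, then $m\le\binom{a+b}{a}$.

**Theorem 2.3.** $\lambda(d,k)<(d+1)\binom{d+k+1}{k}$.

*Proof.* While the game lasts, the union $G$ of the replies is a face of $T_k(K)$. We propose any $\tau$ with $|\tau|\le k$ and $G\setminus\tau\in K$. Then the $j$-th proposal meets all earlier replies and misses the $j$-th reply. Replies have at most $d+1$ vertices, so there are at most $\binom{d+k+1}{k}$ rounds. ∎

### 2.3 A Faster Strategy

For fixed $d$, the bound of Theorem 2.3 has order $k^{d+1}$. To save a factor of $k$, we ignore one vertex in each reply of size $d+1$ and control the ignored vertices with a matching. The first idea comes from the bounds on critical hypergraphs in [8, 20], and the second from the crown reduction for hitting sets [1]. Here both must work against an opponent who reveals the hypergraph one edge at a time.

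**Theorem 2.4.** *For $d\ge1$, we have $\lambda(d,k)<3(d+2)^3\binom{d+k}{d}$.*

*Proof.* We classify each reply as *principal* or *secondary*. Let $G$ be the union of all replies so far, let $e_1,\dots,e_p$ be the principal ones, and set $Z=e_1\cup\dots\cup e_p$. Each $e_i$ has a *head* $A_i$ with at most $d$ vertices.

- If $|e_i|\le d$, then $A_i=e_i$.
- If $|e_i|=d+1$, then $A_i=e_i\setminus\{v_i\}$ for a vertex $v_i\notin e_1\cup\dots\cup e_{i-1}$, called the *tip*. In this case we call the head *open*.

The tips are distinct, and the rules below keep the open heads distinct. Let $\Gamma$ be the bipartite graph between the open heads and $G\setminus Z$ in which $A$ is adjacent to $v$ if $A\cup\{v\}\notin K$. Write $\nu$ for the size of a maximum matching in $\Gamma$. The proof has three steps.

**Step 1.** We show that, while the game lasts, there is a proposal $\tau$ with $|\tau|\le k$ such that

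(a) $Z\setminus\tau\in K$;

(b) if an open head $A$ is disjoint from $\tau$, then all its neighbors in $\Gamma$ lie in $\tau$, and some maximum matching of $\Gamma$ misses $A$.

Choose $\tau^*\subseteq G$ with $|\tau^*|\le k$ and $G\setminus\tau^*\in K$, and fix a maximum matching. Let $\mathcal A$ be the set of open heads that can be reached from an unmatched head by an alternating path, including the unmatched heads themselves. Let $U\subseteq G\setminus Z$ be the set of neighbors of $\mathcal A$.

Switching along such a path shows that each head in $\mathcal A$ is missed by some maximum matching. Since there is no augmenting path, every vertex of $U$ is matched to a head in $\mathcal A$. Every open head outside $\mathcal A$ is therefore matched to a vertex outside $Z\cup U$.

Let $\tau$ consist of $\tau^*\cap(Z\cup U)$ together with one vertex from each open head $A\notin\mathcal A$ that is disjoint from $\tau^*$. Such a head forms a non-face with its partner in the matching, so this partner lies in $\tau^*\setminus(Z\cup U)$. The partners are distinct, hence $|\tau|\le|\tau^*|\le k$.

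Property (a) holds because $\tau\supseteq\tau^*\cap Z$. For (b), let $A$ be an open head disjoint from $\tau$. Since $A\subseteq Z$, it is also disjoint from $\tau^*$, and so $A\in\mathcal A$ by the choice of $\tau$. All its neighbors lie in $\tau^*\cap U\subseteq\tau$, as required.

**Step 2.** We classify the replies and bound the number of secondary ones. Let $e$ be the reply to a proposal $\tau$ from Step 1. By (a), there is a vertex $v\in e\setminus Z$.

If $e\setminus\{v\}$ is an open head $A$, we call $e$ secondary. Then $A$ is disjoint from $\tau$ and $v\notin\tau$. By (b), $v$ is not yet a vertex of $\Gamma$, and some maximum matching misses $A$. The reply adds $v$ to $\Gamma$ as a neighbor of $A$, so $\nu$ increases by one.

Otherwise we call $e$ principal, with tip $v$ if $|e|=d+1$. At most $d+1$ vertices leave $G\setminus Z$, so $\nu$ decreases by at most $d+1$.

Initially $\nu=0$, and at all times $\nu\le p$. Hence there are at most $(d+2)p$ secondary replies, and at most $(d+3)p$ rounds in total.

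**Step 3.** We bound $p$. Let $\tau_j$ be the proposal to which $e_j$ replied. It misses $e_j$, and by (a) it meets $e_i$ for all $i<j$.

If $i<j$ and $A_i$ is open, then $A_i\setminus A_j\ne\emptyset$. Indeed, $|A_i|=d\ge|A_j|$, so we only need $A_j\ne A_i$. If $A_j$ is open, this holds because $e_j$ is principal. Otherwise $A_j=e_j$ contains a vertex outside $e_1\cup\dots\cup e_{j-1}$.

Color each vertex red with probability $\frac1{d+1}$ and blue otherwise, independently. *Keep* the index $i$ if $A_i$ is entirely blue and its tip, if it has one, is red. This happens with probability at least
$$\tfrac1{d+1}\left(1-\tfrac1{d+1}\right)^d>\tfrac1{3(d+1)},$$
so some coloring keeps at least $p/(3(d+1))$ indices.

For each kept $j$, obtain $B_j$ from $\tau_j$ by replacing every tip $v_i\in\tau_j$ of a kept index $i<j$ with a vertex of $A_i\setminus A_j$. Then $|B_j|\le k$ and $A_j\cap B_j=\emptyset$.

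Now let $i<j$ be kept. If $\tau_j$ meets $e_i$ in a vertex of $A_i$, then this vertex is blue and was not replaced. Otherwise $\tau_j$ contains $v_i$, which was replaced by a vertex of $A_i$. In both cases $A_i\cap B_j\neq\emptyset$. The skew Bollobás theorem gives $p\le3(d+1)\binom{d+k}{d}$.

The game thus ends within $3(d+1)(d+3)\binom{d+k}{d}$ rounds. Lemma 2.2 and the inequality $(d+1)^2(d+3)<(d+2)^3$ complete the proof. ∎

### 2.4 The Lower Bound

The next construction is the classical source of large critical hypergraphs [8, 20]. We need to check that it yields a $d$-Leray complex.

**Theorem 2.5.** *For $1\le a\le d$, we have $\lambda(d,k)\ge(d+1-a)\binom{a+k}{k}+a+k-1$.*

*Proof.* Let $V$ be the disjoint union of a set $Z$ of size $a+k$ and one set $P_A$ of size $d+1-a$ for each $a$-subset $A\subseteq Z$. Let $K_0$ consist of all $\sigma\subseteq V$ with $|\sigma\cap Z|<a$. Let $K$ consist of $K_0$ and all $\sigma$ for which $A=\sigma\cap Z$ has size $a$ and $P_A\not\subseteq\sigma$.

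Fix $W\subseteq V$. The complex $K_0[W]$ is a cone or has dimension at most $a-2$. The chain complex of the pair $(K[W],K_0[W])$ is a direct sum over the $a$-sets $A\subseteq W\cap Z$. The summand of $A$ is the augmented chain complex of $\{\sigma\subseteq W\setminus Z\mid P_A\not\subseteq\sigma\}$, shifted up by $a$. Its homology vanishes above degree $(|P_A|-2)+a=d-1$. Hence $K$ is $d$-Leray.

To turn $V$ into a face of $K$ with $k$ deletions, we must spend all of them in $Z$. This leaves some $A$ together with all of $P_A$, so $V\notin T_k(K)$. On the other hand, $V\setminus\{v\}\in T_k(K)$ for every $v$. For $v\in Z$ we delete $k$ further vertices of $Z$, and for $v\in P_A$ we delete $Z\setminus A$. So $T_k(K)$ is the boundary of the simplex on $V$, whose Leray number is $|V|-1$. ∎

The choice $a=d$ gives the lower bound in the Main Theorem. In this case the missing faces of $K$ form a $(d+1)$-uniform hypergraph with cover number $k+1$, and every critical subhypergraph uses all of $V$. Hence $|V|\le\eta(d+1,k+1)$.

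The choice $a=\lceil d/2\rceil$ gives $\Omega(d^{k+1})$ for fixed $k$, which matches Theorem 2.3. This completes the proof of the Main Theorem.

## 3 Regions of Bounded Heft

This section bounds the reduced Betti numbers $\tilde\beta_t(L_k)$ for $d\ge1$ and $0\le t\le d-1$. The bounds are expressed through
$$b(\kappa,t)=\sum_{c=1}^{\kappa}\binom{c+d-1}{c+t}\binom{c+t-1}{t},$$
which is zero for $\kappa\le0$. Note that $b(\kappa,0)=\binom{d+\kappa}{d}-1$.

We use cellular resolutions [3], which were applied to arrangements in [17]. Under Gale duality, the spherical bounds are close relatives of the bounds of Migliore and Nagel [13] on graded Betti numbers of polytopes.

### 3.1 From Cells to Ideals

Let $\Omega$ be a finite regular cell complex of dimension $d$ that is either acyclic (the *flat case*) or a sphere. Let $X_1,\dots,X_n$ be subcomplexes, $n\ge d+1$, such that the intersection of one or more of them is always empty or acyclic. For a cell $F$, put $M(F)=\{i\mid F\not\subseteq X_i\}$, so that $F$ has heft $|M(F)|$. Let $J\subseteq S=\mathbb F[y_1,\dots,y_n]$ be the ideal generated by the monomials $y^{M(F)}=\prod_{i\in M(F)}y_i$.

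Set $s=n-d-1$. Let $\theta_1,\dots,\theta_s$ be linear forms whose coefficients are independent transcendentals, which we adjoin to $\mathbb F$. This does not change Betti numbers. The common zero set of the forms has dimension $d+1$ and contains a point $q$ with no zero coordinate. We choose coordinates
$$R=S/(\theta_1,\dots,\theta_s)=\mathbb F[z,z_1,\dots,z_d]$$
such that $z_1=\dots=z_d=0$ is the line through $q$. Write $\mathfrak m=(z,z_1,\dots,z_d)$, let $\bar J$ be the image of $J$ in $R$, and set $B=R/\bar J$ and $\tilde J=J\otimes_SR$.

For a graded $R$-module $N$, let $H_t(N)\langle c\rangle$ be the part of its Koszul homology with respect to $z_1,\dots,z_d$ that is represented by chains with coefficients in $N_c$. Define $h_t(\kappa)=\dim H_{t+1}(B)\langle\kappa-1\rangle$.

**Lemma 3.1.**

(i) *$h_t(\kappa)\le b(\kappa,t)$, with equality if $\bar J=\mathfrak m^\kappa$.*

(ii) *$\dim H_t(\bar J)\langle\kappa\rangle=h_t(\kappa)$ for $t\ge1$, and $\dim H_0(\bar J)\langle\kappa\rangle=h_0(\kappa)+1$ if $L_\kappa\neq\emptyset$.*

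(iii) *Suppose $\operatorname{Tor}^S_i(J,R)=0$ for all $i\ge1$. Then $H_t(L_k)\cong H_t(\tilde J)\langle k-t\rangle$, for all $k$ in the flat case and for $k<n$ on the sphere.*

*Proof.* We have $H_0(R)=\mathbb F[z]$ and $H_t(R)=0$ for $t\ge1$. By the long exact sequence, $h_t(\kappa)$ is the dimension of the kernel of $H_t(\bar J)\langle\kappa\rangle\to H_t(R)\langle\kappa\rangle$. This gives (ii), since no monomial in the $y_i$ vanishes at $q$.

The kernel is a subquotient of the space of $t$-boundaries of $R$ with coefficients of degree $\kappa$, and it is that whole space if $\bar J=\mathfrak m^\kappa$. Split this space according to the degree $c$ in $z_1,\dots,z_d$. The part with $c=0$ is zero. For $c\ge1$, its dimension is the $t$-th Betti number of the ideal $(z_1,\dots,z_d)^c$, which is the $c$-th term of $b(\kappa,t)$. This proves (i).

For (iii), let $\mathcal C$ be the complex of free $S$-modules with one generator $u_F$ of degree $M(F)$ for each cell, and with differential
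$$\partial u_F=\sum_{F'}[F:F']\,y^{M(F)\setminus M(F')}u_{F'} .$$
In a multidegree with support $M$, this is the cellular chain complex of $\bigcap_{i\notin M}X_i$, where the empty intersection is $\Omega$. So $\mathcal C$ resolves $J$ in the flat case, and it resolves $J$ in total degrees below $n$ on the sphere.

Restrict $\mathcal C$ to the line through $q$. After rescaling the generators, its part of total degree $k$ is the cellular chain complex of $L_k$. Hence $H_t(L_k)\cong\operatorname{Tor}^S_t(J,\mathbb F[z])_k$. By the assumption, this equals $\operatorname{Tor}^R_t(\tilde J,\mathbb F[z])_k$, which is the stated Koszul homology. ∎

In the flat case, $J$ has a resolution of length at most $d$. By the Auslander–Buchsbaum formula, either $J=S$ or $S/J$ has depth at least $s$. In the latter case the generic forms $\theta_i$ are a regular sequence on $S/J$. Either way,
$$\operatorname{Tor}^S_i(J,R)=0\ \text{ for } i\ge1,\qquad\text{and}\qquad\tilde J=\bar J. \tag{2}$$

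### 3.2 Convex Sets in Euclidean Space

**Theorem 3.2.** *For every finite family of closed convex sets in $\mathbb R^d$ and every coefficient field, $\tilde\beta_t(L_k)\le b(k-t,t)$. For each $k>t$, some arrangement of half-spaces attains this bound.*

*Proof.* We may assume that $k$ is less than the number of sets. Pick a point in each non-empty intersection of a subfamily, and replace each set by the convex hull of the picked points it contains. The region $L_k$ is a union of intersections of the sets, so by the nerve theorem its homotopy type does not change.

Triangulate a large simplex $\Omega$ so that these polytopes are subcomplexes, and add copies of $\Omega$ to the family until $n\ge d+1$. The bound now follows from (2) and Lemma 3.1. The extremal arrangements are given in Section 3.4. ∎

### 3.3 Pseudo-Hemispheres

A simple arrangement of $n$ closed pseudo-hemispheres in $\mathbb S^d$ is the topological representation of a uniform oriented matroid of rank $d+1$. The intersection of one or more of its members is empty or a ball [4], so Section 3.1 applies. Set $b^*(\kappa,t)=b(\kappa,t)$ if $2\kappa\le n-d$, and $b^*(\kappa,t)=0$ otherwise.

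**Theorem 3.3.** *Let $\kappa=k-t$. For every simple arrangement of $n\ge d+1$ pseudo-hemispheres in $\mathbb S^d$, the Betti numbers modulo $2$ satisfy*
$$\tilde\beta_t(L_k)\le b^*(\kappa,t)+b^*(n-d-\kappa,\,d-1-t).$$
*For all $n,d,k,t$, some arrangement of hemispheres attains this bound.*

*Proof.* Let $\mathbb F$ have characteristic $2$. We may assume $k<n$ and $L_k\neq\emptyset$. If some cell has heft $0$, then $J=S$, and $L_k$ is acyclic by Lemma 3.1. Assume from now on that no cell has heft $0$.

By Farkas' lemma, $y^M\notin J$ if and only if some positive circuit avoids $M$. Thus $J$ is the Stanley–Reisner ideal of the face complex of the dual oriented matroid, which is uniform and acyclic of rank $s$. This complex is a simplicial sphere of dimension $s-2$ [4, Chapters 4 and 9].

Consequently, $\theta_1,\dots,\theta_{s-1}$ is a regular sequence on $S/J$. The quotient $A$ is Artinian and Gorenstein with socle degree $s-1$, and $B=A/\theta_sA$. We use the Lefschetz theorem for simplicial spheres in characteristic $2$, due to Papadakis and Petrotou [18]; see also [2]. It states that multiplication by $\theta_s^{\,s-1-2c}$ maps $A_c$ isomorphically onto $A_{s-1-c}$ for $2c\le s-1$. It implies
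$$B_c=0\quad\text{whenever } 2c\ge s. \tag{3}$$

Only the last form can fail to be regular. Therefore $\operatorname{Tor}^S_i(J,R)=\operatorname{Tor}^S_{i+1}(S/J,R)=0$ for $i\ge1$, and there is an exact sequence
$$0\to N\to\tilde J\to\bar J\to0, \tag{4}$$
in which $N$ is the kernel of $\theta_s$ on $A$, shifted up by one degree. By Gorenstein duality, $N$ is the graded dual of the module $B$, with $N_c\cong(B_{s-c})^*$. Since the Koszul complex is self-dual,
$$\dim H_t(N)\langle\kappa\rangle=\dim H_{d-t}(B)\langle s-\kappa\rangle=h_{d-1-t}(n-d-\kappa).$$
The long exact sequence of (4) and Lemma 3.1 now give
$$\tilde\beta_t(L_k)\le h_t(\kappa)+h_{d-1-t}(n-d-\kappa), \tag{5}$$
with equality if (4) splits.

By (3), $h_t(\kappa)=0$ if $2(\kappa-1)\ge s$, that is, if $2\kappa>n-d$. Together with Lemma 3.1(i), this gives $h_t(\kappa)\le b^*(\kappa,t)$ for all $t$ and $\kappa$, and the bound follows. Tightness is proved next. ∎

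### 3.4 Extremal Arrangements

Fix $\mu\ge1$ and $n\ge2\mu+d$. Identify $\mathbb S^d$ with the non-zero real polynomials $f$ of degree at most $d$, up to positive scaling. Set
$$X_i=\{f\mid(-1)^if(i)\ge0\},\qquad 1\le i\le2\mu+d.$$

Encode a chamber by the word of the signs of $(-1)^if(i)$. A sign change of $f$ corresponds to two equal adjacent letters. So the chambers are the words with at most $d$ such pairs, which are the words with at least $2\mu$ runs. Each of them contains at least $\mu$ minus signs. The $\binom{d+\mu}{d}$ words formed from $\mu$ blocks "$-+$" and $d$ single letters "$+$" are chambers of heft $\mu$, and all of them lie in $X_{2\mu+d}$.

Add $n-2\mu-d$ generic hemispheres close to $X_{2\mu+d}$. The minimum heft remains $\mu$, and $X_{2\mu+d}$ still contains at least $\binom{d+\mu}{d}$ chambers of this heft.

Let $J_0\subseteq J$ be the ideal defined by the cells in the ball $X_{2\mu+d}$. This is a flat case, so $J_0\otimes R=\bar J_0$ by (2). The ideal $J_0$ has at least $\binom{d+\mu}{d}=\dim R_\mu$ monomials in its lowest degree $\mu$. Hence $\bar J_0=\mathfrak m^\mu=\bar J$, and the map $J_0\otimes R\to\tilde J$ splits (4).

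For Theorem 3.3, take $\mu=\min\{\kappa,n-d-\kappa\}$. If $\mu\le0$, the bound is zero. Otherwise, equality in (5) and in Lemma 3.1(i) shows that the bound is attained.

For Theorem 3.2, take $\mu=k-t$ and project the interior of $X_{2\mu+d}$ centrally to $\mathbb R^d$. The resulting half-spaces have minimum heft $\mu$ and at least $\binom{d+\mu}{d}$ chambers of this heft. The same dimension count gives $\bar J=\mathfrak m^\mu$, and therefore equality over every field.

## 4 Applications

We give one application of each of the two preceding sections.

### 4.1 A Colorful Helly Theorem

Kalai and Meshulam [10] proved the following for complexes that are $h$-Leray over $\mathbb Q$. If the vertices are partitioned into $h+1$ non-empty classes, and every choice of one vertex from each class is a face, then one of the classes is a face.

**Corollary 4.1.** *Let $m=3(d+2)^3\binom{d+k}{d}$, and let $\mathcal F_1,\dots,\mathcal F_m$ be finite non-empty families of convex sets in $\mathbb R^d$. Suppose that for every choice of one set from each family, some point lies in all but at most $k$ of the chosen sets. Then for some $i$, there is a point in all but at most $k$ members of $\mathcal F_i$.*

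*Proof.* The nerve $K$ of the disjoint union of the families is $d$-Leray. By Theorem 2.4, $T_k(K)$ is $(m-1)$-Leray. Apply the theorem of Kalai and Meshulam to $T_k(K)$. ∎

The deduction is that of Kim and Lew [12]. What is new is that the number of colors is polynomial in $k$, and that the proof also applies to good covers, whose nerves need not be $d$-collapsible.

### 4.2 Chambers of Minimum Heft

For generic hemispheres with minimum heft $k$, it is shown in [6] that at most $\binom{d+k}{d}+\binom{d+k-1}{d}$ chambers have heft $k$, and at most $\binom{d+k}{d}$ if $n>k+k\binom{d+k}{d}$. The same bounds are conjectured there for all uniform oriented matroids. We prove this with the optimal threshold. For actual hemispheres, the counts can also be derived by Gale duality from known results on empty simplices of polytopes; see [16].

**Theorem 4.2.** *Consider a simple arrangement of $n\geq d+1$ pseudo-hemispheres in $\mathbb S^d$ with minimum heft $k\ge1$. Then $n\ge2k+d$, and the following hold.*

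(i) *If $n=2k+d$, then exactly $\binom{d+k}{d}+\binom{d+k-1}{d}$ chambers have heft $k$.*

(ii) *If $n>2k+d$, then at most $\binom{d+k}{d}$ chambers have heft $k$, and this is tight for every such $n$.*

*Proof.* The chambers of heft $k$ correspond to the monomials of $J$ in its lowest degree, $k$. By (4), their number is
$$\dim J_k=\dim\tilde J_k=\dim\bar J_k+\dim B_{s-k}.$$
Since $B_{k-1}=R_{k-1}\neq0$, relation (3) gives $2(k-1)<s$, which is $n\ge2k+d$.

If $n=2k+d$, then $s=2k-1$. By (3), $\bar J_k=R_k$, and we also have $B_{s-k}=R_{k-1}$. This proves (i).

If $n>2k+d$, then $2(s-k)\ge s$, so $B_{s-k}=0$. The count is therefore at most $\dim R_k=\binom{d+k}{d}$. The arrangements of Section 3.4 with $\mu=k$ attain it. ∎

## 5 Concluding Remarks

Allowing $k$ exceptions raises the Leray number to $\binom{d+k}{d}$, up to a factor polynomial in $d$, and it raises the Betti numbers by amounts that can be determined exactly. We close with three questions that this paper does not settle.

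**The Exact Leray Number.** Is $\lambda(d,k)\le\eta(d+1,k+1)-1$, as Kim and Lew conjecture? Lemma 2.2 charges $d+1$ for every round, even if the reply contains only one new vertex. A proof of the exact bound along these lines would need a finer form of Lemma 2.1.

**Nerves of Convex Sets.** The complexes in Theorem 2.5 are abstract. For nerves of convex sets in $\mathbb R^d$, the Leray number of the tolerance complex may have smaller order than $k^d$. Such a bound would reduce the number of colors in Corollary 4.1.

**Face Numbers.** Theorem 3.3 is an upper bound theorem for the homology of $L_k$. The corresponding statement for the face numbers of $L_k$ is the conjecture of Eckhoff, Linhart and Welzl; see [19]. Our argument does not prove it, because the ideal $J$ records only which sets are missed and not which boundaries a cell lies on.
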